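\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Uu}{\mathcal U}
\newcommand{\GGG}{\mathfrak G}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
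\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{Contractibility of the Lagrangian Grassmannian\\ in weak symplectic functional analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lagrangian Grassmannian of an infinite-dimensional separable weak symplectic Hilbert space, real or complex, is contractible in the gap topology whenever it is non-empty. This answers a question of Boo{\ss}-Bavnbek and Zhu. It applies to Green's form on the Sobolev spaces of boundary values of elliptic operators. We also show that the Grassmannian need not be locally simply connected and that the symplectic group need not be simply connected.
\end{abstract}

\section{Introduction}

\subsection{The setting and the problem}
We begin with what is known about the space of all Lagrangian subspaces, under successively weaker assumptions on the form.

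\subsubsection{Finite dimensions}
The Lagrangian subspaces of $\R^{2n}$ form the manifold $U(n)/O(n)$. Its fundamental group is infinite cyclic, and V.I. Arnold \cite{Ar67} identified the class of a loop with its Maslov index. In a complex symplectic space of signature $(n,n)$ the corresponding manifold is $U(n)$. So a single family of Lagrangian subspaces carries topological invariants.

\subsubsection{Strong symplectic Hilbert spaces}
Let $X$ be an infinite-dimensional separable Hilbert space with a form
\begin{equation}\label{e:form}
\w(x,y)=\ip{Jx}{y},\qquad J\text{ bounded},\quad J^*=-J,\quad\ker J=\{0\}.
\end{equation}
The form is \emph{strong} if $J$ is invertible. Then the Lagrangian Grassmannian $\Ll(X,\w)$, if non-empty, is a homogeneous Banach manifold, and it is contractible by N.H. Kuiper's theorem \cite{Ku65}. For this reason the Maslov index requires a second Lagrangian and a Fredholm condition in infinite dimensions. We refer to R.C. Swanson \cite{Sw80}, K. Furutani \cite{Fu04}, and J.C.C. Eidam and P. Piccione \cite{EiPi}.

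\subsubsection{Forms that are only weakly non-degenerate}
Without invertibility, \eqref{e:form} is a \emph{weak} symplectic form in the sense of P.R. Chernoff and J.E. Marsden \cite{ChMa74}. A basic example is Green's form of a formally self-adjoint first order elliptic operator on the space $H^{1/2}(\Sigma)$ of boundary values. There $J$ is compact. B. Boo{\ss}-Bavnbek and C. Zhu \cite{BoZh04,BoZh13,BoZh18} developed the Maslov index and spectral flow formulae for such forms. In \cite[Section 2.3.3]{BoZh13} they asked whether $\Ll(X,\w)$ is still contractible.

For Banach spaces the answer is negative, as they point out in the Introduction of \cite{BoZh18}, following \cite{Sw80}. Those examples come from Banach spaces with disconnected general linear group, and so they do not bear on Hilbert spaces. One weak case is classical. If $iJ$ is invertible on its positive and compact on its negative spectral subspace, both of infinite dimension, then $\Ll(X,\w)$ can be identified with a unitary group in the strong operator topology. That group was contracted by J. Dixmier and A. Douady \cite{DiDo63}. The isometry group of a definite weak form was studied by E. Andruchow, E. Chiumiento and G. Larotonda \cite{AnChLa}. We know of no earlier result that decides even the connectedness of $\Ll(H^{1/2}(\Sigma),\w)$.

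\subsection{Main results and plan of the paper}
We answer the question for all weak forms.

\begin{theorem}\label{t:main}
Let $(X,\w)$ be an infinite-dimensional separable weak symplectic Hilbert space over $\R$ or $\CC$. In the complex case assume that the positive and negative spectral subspaces $X^\pm$ of $iJ$ are both infinite-dimensional. Then $\Ll(X,\w)$ is non-empty and contractible in the gap topology.
\end{theorem}

In the excluded case there are no Lagrangian subspaces. Thus the homotopy type is determined in every case. In Subsection \ref{ss:appl} we apply the theorem to $H^s(\Sigma)$ for all $s\ge0$ and to varying Green's forms.

Section \ref{s:basic} fixes the notation and shows why the argument of the strong case cannot be carried over. We give a space for which the symplectic group is not simply connected and $\Ll(X,\w)$ is not locally simply connected. In particular, one cannot appeal to a manifold structure to pass from vanishing homotopy groups to contractibility. We therefore work with families over arbitrary metrizable spaces.

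Our contraction runs through the \emph{closures} of the orbits of the symplectic group. In Section \ref{s:deg} we let families of isotropic subspaces degenerate along unbounded paths in that group. A limit of Lagrangians need not be Lagrangian, but we show that degenerations can be composed and that a large class of isotropic families degenerates in turn to Lagrangian families. Section \ref{s:graphs} treats Lagrangians that are graphs of operators into a strong space. It is needed only for non-compact $J$. In Section \ref{s:proof} we prove Theorem \ref{t:main}. The Appendix contains a selection lemma.

\section{Weak symplectic Hilbert spaces}\label{s:basic}

\subsection{Basic concepts}
All Hilbert spaces are separable, all operators are bounded, and inner products are linear in the first variable. A \emph{symplectic space} is a Hilbert space with a form \eqref{e:form}. It is \emph{properly weak} if it is not strong. We write $P_M$ for the orthogonal projection onto a closed subspace $M$. The \emph{gap} between $M$ and $M'$ is $\|P_M-P_{M'}\|$. Its topology does not change under equivalent inner products \cite[Section IV.2]{Ka76}.

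The annihilator of a subspace $\la$ is $\la^\w=(J\la)^\perp$. The subspace is \emph{isotropic} if $\la\subset\la^\w$ and \emph{Lagrangian} if $\la=\la^\w$. The closed isotropic subspaces form a complete metric space $\Ii(X)$, and
\begin{equation}\label{e:lag}
\Ll(X)=\Ll(X,\w)=\{\la\in\Ii(X)\mid \la+J\la\text{ is dense in }X\}.
\end{equation}
So Lagrangians are infinite-dimensional if $X$ is. In the complex case an isotropic subspace projects injectively to $X^+$ and to $X^-$. This shows that the assumption in Theorem \ref{t:main} is necessary.

Let $\Sp(X)$ be the group of invertible $g$ with $g^*Jg=J$, in the norm topology. The \emph{$\w$-adjoint} $T^\dagger$ of an operator $T$ is defined by $\w(Tx,y)=\w(x,T^\dagger y)$. It need not exist. We call $K$ \emph{Hamiltonian} if $K^\dagger=-K$. Then $e^{tK}\in\Sp(X)$ for real $t$. If $T^\dagger$ exists, $T-T^\dagger$ is Hamiltonian. For operators of rank one we have
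\begin{equation}\label{e:rankone}
T=\w(\cdot,y)f\quad\Longrightarrow\quad T^\dagger=-\w(\cdot,f)y,\qquad\|T^\dagger\|=\|Jf\|\,\|y\|.
\end{equation}

\subsection{Continuous families}
A \emph{family} is a continuous map on a metrizable space $\Xi$. Vectors and operators carry the norm topology, and subspaces the gap topology. We usually suppress the parameter $p\in\Xi$. Properties such as ``bounded below'' or ``compact'' are meant for each $p$ separately. An \emph{isotopy} is a family $g_t(p)\in\Sp(X)$ over $\Xi\times[0,1]$ with $g_0=I$. We use three standard facts.

\smallskip\noindent(F1) A locally trivial bundle with contractible fibre over a metrizable space has a section, and any two sections are homotopic through sections (A. Dold \cite{Do63}). The unitary group of real or complex $\ell^2$ is contractible \cite{Ku65}. Hence each family $S$ of infinite-dimensional closed subspaces has a \emph{frame}, i.e., a family of isometries of $\ell^2$ onto $S$. For an infinite-dimensional Hilbert space $E$, let $\Gr_\infty(E)$ be the space of closed subspaces of infinite dimension and codimension. Frames for $S$ and $S^\perp$ lift its identity map to the unitary group of $E$. So $\Gr_\infty(E)$ is contractible.

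\smallskip\noindent(F2) Let $S$ be a family of closed subspaces and $T$ a family of operators. If $T|_S$ is bounded below, then $TS$ is a family. If $T|_S$ is surjective, then $S\cap\ker T$ is a family.

\smallskip\noindent(F3) Consider a condition on $p\in\Xi$ and a real number $\tau$. Suppose that each point has a neighborhood on which it holds for all $\tau$ beyond a common bound. Averaging these bounds by a partition of unity gives a continuous function $\tau(p)$ for which it holds.

\smallskip
Here are two consequences of partitions of unity. Let $\eta>0$ be continuous on $\Xi$. Denote the basis of $\ell^2$ by $\delta_k$, and define unit vectors $\delta_\tau$ for real $\tau\ge1$ by rotating $\delta_k$ into $\delta_{k+1}$. For a family $T$ of compact operators on $\ell^2$, (F3) gives a continuous $\tau$ with $\|T\delta_\tau\|<\eta$. Next, since $J$ has dense range, for each family $b$ of vectors there is a family $y$ with $\|Jy-b\|<\eta$.

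\subsection{Strong spaces}\label{ss:strong}
Let $G$ be strong. After a change of inner product we have $J^2=-I$. Up to isomorphism, $G$ is determined by its \emph{type}. This is $\dim G$ in the real case and $(\dim G^+,\dim G^-)$ in the complex case, where $\dim G^\pm$ is the maximal dimension of a subspace on which $\pm i\w$ is positive. We call $G$ \emph{full} if every entry of its type is infinite. An example is the \emph{standard space} $\ell^2\oplus\ell^2$ with the form $\ip{\xi}{\zeta'}-\ip{\xi'}{\zeta}$ on $(\xi,\xi'),(\zeta,\zeta')$. If $T\colon\ell^2\to G$ is bounded below and has isotropic range, then
\begin{equation}\label{e:VT}
V_T(\xi,\xi'):=T\xi+JT(T^*T)^{-1}\xi'
\end{equation}
is a symplectic embedding of the standard space.

If $\Gamma\in\Sp(G)$ is positive, then $J^{-1}\Gamma J=\Gamma^{-1}$, so all real powers of $\Gamma$ are symplectic. Hence polar decomposition deforms $\Sp(G)$ onto the group of unitary operators commuting with $J$. By Kuiper's theorem, $\Sp(G)$ is contractible if every entry of the type is $0$ or $\infty$.

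\begin{lemma}\label{l:transport}
Let $H,G$ be strong, $V_0\colon H\to G$ a symplectic embedding, and $V$ a family of symplectic embeddings $H\to G$. Assume that $(\im V)^\w$ has the type of $(\im V_0)^\w$, and that this type and the type of $G$ have entries in $\{0,\infty\}$. Then there is an isotopy $g$ of $G$ with $g_1V=V_0$.
\end{lemma}

\begin{proof}
The projection $VV^\dagger$ splits $G$ into the strong spaces $\im V$ and $(\im V)^\w$. So $V$ takes values in the orbit $\Sp(G)V_0$. For an embedding $V'$ near $V_0$, the operator
\[
T:=V'V_0^\dagger+(I-V'V'^\dagger)(I-V_0V_0^\dagger)
\]
is near $I$ and satisfies $TV_0=V'$ and $T^\dagger TV_0=V_0$. Thus $T(T^\dagger T)^{-1/2}$, defined by the binomial series, is symplectic and takes $V_0$ to $V'$. Hence $\Sp(G)\to\Sp(G)V_0$ is a locally trivial bundle. Its fibre $\Sp((\im V_0)^\w)$ is contractible. By (F1), $V=hV_0$ for a family $h$ in $\Sp(G)$. As $\Sp(G)$ is contractible, $h^{-1}$ is the end of an isotopy.
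\end{proof}

\subsection{The tail of a properly weak space}\label{ss:tail}
Let $X$ be properly weak. Replace its inner product by $\ip{\varphi(|J|)\,\cdot}{\cdot}$, where $\varphi(t):=t\,2^{-\lfloor\log_2t\rfloor}\in[1,2)$. After this change, which we always assume,
\[
X=\bigoplus_{n\ge1}H_n,\qquad H_n\ne\{0\},\qquad JH_n=H_n,\qquad |J|=c_n^2\text{ on }H_n,\qquad c_n\searrow0 .
\]
Let $\Pi_n$ be the orthogonal projection onto $X_n:=\bigoplus_{k\ge n}H_k$.

\begin{definition}
A \emph{null sequence} is a sequence of unit vectors $f_k$ with $Jf_k\to0$. For an operator $A$ defined on $X$ and a closed subspace $M\subset X$ we set
\[
\nu(A):=\lim_{n\to\infty}\|A\Pi_n\|,\qquad\alpha(M):=\nu(I-P_M).
\]
\end{definition}

Null sequences tend weakly to $0$, and $\nu(A)$ is the maximum of $\limsup\|Af_k\|$ over all of them. Both $\nu$ and $\alpha$ are continuous. For $g\in\Sp(X)$ we have $Jg=(g^*)^{-1}J$. So $g$ preserves null sequences up to normalization, and $\alpha(gM)>0$ if $\alpha(M)>0$.

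\begin{definition}
A properly weak space is \emph{two-sided} if it is real, or if it is complex and the spectrum of $iJ$ accumulates at $0$ from both sides. It is \emph{definite} if it is complex and $iJ\ge0$ or $iJ\le0$.
\end{definition}

A strong space is full if a two-sided space maps into it by a linear map that preserves or reverses the form.

In a two-sided space we fix mutually orthogonal $J$-invariant planes $Y_j\subset X_j$, $j\ge1$, and isotropic unit vectors $e_j\in Y_j$, such that $X':=(\bigoplus Y_j)^\perp$ is again two-sided. In the real case take $Y_j$ inside one of the $H_n$. In the complex case let $Y_j$ be spanned by two eigenvectors of $iJ$ of opposite signs. We set
\[
\e_j:=\|Je_j\|,\qquad a_j:=Je_j/\e_j,\qquad E:=\overline{\operatorname{span}}\{e_j\mid j\ge1\}.
\]
Then $\e_j\to0$, and we may assume $\e_j\le1$. The vectors $e_j,a_j$ are an orthonormal basis of $Y_j$. Both $(e_j)$ and $(a_j)$ are null sequences, $E$ is isotropic, $J|_E$ is compact, and
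\begin{equation}\label{e:ej}
\w(x,e_j)=-\e_j\ip{x}{a_j}\qquad\text{for all }x\in X.
\end{equation}

\subsection{Two differences from the strong case}
The following example is not used later.

\begin{proposition}\label{p:example}
Let $X$ be complex $\ell^2$ with $J\delta_k=i(-1)^kr_k\delta_k$, where $r_k:=2^{-k^2}$.

\noindent(a) $\Ll(X)$ is not locally simply connected.

\noindent(b) $\Sp(X)$ is not simply connected.
\end{proposition}

\begin{proof}
\emph{a}. Let $X^{\rm ev}$ and $X^{\rm odd}$ be spanned by the even and the odd basis vectors. The Lagrangians that are graphs of operators $U\colon X^{\rm ev}\to X^{\rm odd}$ with $\|U\|<1$ form an open subset $\Uu$ of $\Ll(X)$. Let $d_n(U)$ be the upper left $n\times n$ minor of $U$. It has no zero on $\Uu$. Otherwise some unit vector $x$ in the span of $\delta_2,\dots,\delta_{2n}$ would be mapped into the closed span of $\delta_{2n+1},\delta_{2n+3},\dots$, and we would get
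\[
r_{2n}\le|\w(x,x)|=|\w(Ux,Ux)|\le r_{2n+1}.
\]
The operator $U_0\delta_{2n}:=(r_{2n}/r_{2n-1})^{1/2}\delta_{2n-1}$ reverses the form and has dense range, so its graph lies in $\Uu$. Multiplying its $n$-th entry by $e^{it}$ gives a loop in $\Uu$ along which $d_n$ winds once. The diameters of these loops tend to $0$.

\emph{b}. Let $Q_n$ project onto the first $n$ coordinates. From $g=J^{-1}(g^*)^{-1}J$ we get $\|Q_ng(I-Q_n)\|\le\|g^{-1}\|\,r_{n+1}/r_n$. Moreover,
\[
(Q_ngQ_n)(Q_ng^{-1}Q_n)=Q_n-Q_ng(I-Q_n)g^{-1}Q_n .
\]
So on any compact subset of $\Sp(X)$ the $n$-th upper left minor has no zero for large $n$. It winds $n$ times along the loop $e^{it}I$. Hence that loop bounds no disc.
\end{proof}

\section{Degenerations of isotropic families}\label{s:deg}

\subsection{Definition and transitivity}

\begin{definition}
Let $\Oo\subset\Ii(X)$ be open and let $S,S'$ be families in $\Oo$. We say that $S$ \emph{degenerates} to $S'$ in $\Oo$, and write $S\dg S'$, if there is a family $g_t(p)\in\Sp(X)$ over $\Xi\times[0,\infty)$ with $g_0=I$ such that $g_tS$, extended by $S'$ at $t=\infty$, is a continuous map $\Xi\times[0,\infty]\to\Oo$. If $\Oo$ is not mentioned, it is $\Ii(X)$.
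\end{definition}

Isotopies give degenerations. If $S\dg S'$ in $\Oo$ and both families are Lagrangian, then they are homotopic in $\Oo\cap\Ll(X)$. The next lemma lets us pass through limits that are not Lagrangian.

\begin{lemma}\label{l:trans}
If $S\dg S'$ and $S'\dg S''$ in $\Oo$, then $S\dg S''$ in $\Oo$.
\end{lemma}

\begin{proof}
Let $g,g'$ be the two paths. By (F3), applied over $\Xi\times[0,\infty)$, there is a continuous $\tau(p,t)\ge0$ such that the gap between $g'_tg_{\tau(p,t)}S$ and $g'_tS'$ is less than both $e^{-t}$ and $\dist(g'_tS',\Ii(X)\setminus\Oo)$. First follow $g$ from time $0$ to time $\tau(p,0)$. Then follow $g'_tg_{\tau(p,t)}$ for $t\ge0$.
\end{proof}

\subsection{General position}
Call closed subspaces $M,N$ \emph{separated} if $\|P_MP_N\|<1$. Equivalently, $I-P_N$ is bounded below on $M$. By \eqref{e:rankone}, a shear in a direction on which $J$ is very small is almost symplectic. We use this as follows.

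\begin{lemma}\label{l:shear}
Let $M,N$ be separated families of closed subspaces of $X$, with $\dim N=\infty$ and $J|_N$ compact. Let $\eta>0$ be continuous. Then there is a family $K$ of Hamiltonian operators such that
\[
\dist(x,N)\le\eta\|x\|\qquad\text{for all }x\in e^KM.
\]
\end{lemma}

\begin{proof}
Let $F$ be a frame of $N$. Let $\Phi\colon X\to\ell^2$ be $I-P_N$ followed by a fixed unitary operator. We claim that for each continuous $\theta\colon\Xi\to(0,1]$ there are a family $V$ of isometries of $\ell^2$ and a Hamiltonian family $K'$ with
\begin{equation}\label{e:approx}
\|K'-FV\Phi\|\le4\theta .
\end{equation}

Since $J$ has dense range, the operators $X\to\ell^2$ whose coordinates all have the form $\w(\cdot,y)$ are norm dense. So there are a locally finite partition of unity $\{\psi_i\}$, values $F_i$ of the family $F$, and operators $\Phi_i=(\w(\cdot,y_{ij}))_{j\ge1}$ such that $\wt F:=\sum\psi_iF_i$ and $\wt\Phi:=\sum\psi_i\Phi_i$ are within $\theta$ of $F$ and $\Phi$.

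By Stone's theorem \cite[Theorem 4.4.1]{En89}, every open cover of $\Xi$ has a locally finite open refinement that is a countable union of disjoint collections. So we can find a locally finite open cover $\{W_l\}$ and integers $m(l)\ge1$ with these properties: distinct sets with equal $m(l)$ are disjoint, each $W_l$ meets the supports of only finitely many $\psi_i$, and $\inf_{W_l}\theta>0$. Take continuous $\chi_l\ge0$ supported in $W_l$ with $\sum\chi_l^2=1$.

Split $\N$ into infinite sets $\N_1,\N_2,\dots$. Each $JF_i$ is compact. So for each $l$ we can choose distinct indices $k(l,j)\in\N_{m(l)}$, $j\ge1$, such that
\[
\sum_j\|JF_i\delta_{k(l,j)}\|\,\|y_{i'j}\|\le2^{-m(l)}\inf_{W_l}\theta
\]
whenever the supports of $\psi_i$ and $\psi_{i'}$ meet $W_l$. Set $V_l\delta_j:=\delta_{k(l,j)}$ and $V:=\sum\chi_lV_l$. At each point the $V_l$ that occur have orthogonal ranges, so $V$ is a family of isometries. By \eqref{e:rankone}, $F_iV_l\Phi_{i'}$ has an $\w$-adjoint whose norm is at most the displayed sum. Hence $T:=\wt FV\wt\Phi$ has a continuous $\w$-adjoint with $\|T^\dagger\|\le\theta$. Then $K':=T-T^\dagger$ satisfies \eqref{e:approx}.

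Now let $c>0$ be a continuous lower bound for $\Phi|_M$. Choose continuous $t>0$ and $\theta$ with $(tc-2)\eta\ge2$ and $4t\theta\le e^{-t-1}$, and set $K:=tK'$. Since $\Phi F=0$, we have $e^{tFV\Phi}=I+tFV\Phi$. Therefore $\|e^K-I-tFV\Phi\|\le4t\theta e^{t+1}\le1$. For $v\in M$ this gives $\dist(e^Kv,N)\le2\|v\|$ and $\|e^Kv\|\ge(tc-2)\|v\|$.
\end{proof}

\begin{proposition}\label{p:position}
Let $X$ be properly weak. Let $M$ be a family of closed subspaces with $\alpha(M)>0$, and $A$ a family of operators on $X$ with $\nu(A)>0$. Then there is an isotopy $g$ such that $A$ is bounded below on $g_1M$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:select} of the Appendix to $I-P_M$ and $A$. We obtain separated families $N_1,N_2$ of infinite dimension on which $J$ is compact, such that $N_1$ is separated from $M$ and $A|_{N_2}$ is bounded below. Apply Lemma \ref{l:shear} to $M,N_1$ with $\eta<1-\|P_{N_2}P_{N_1}\|$. The resulting family $e^{K_1}M$ is separated from $N_2$. Apply the lemma again, to $e^{K_1}M$ and $N_2$, with $\eta$ small compared with the lower bound of $A|_{N_2}$ divided by $\|A\|$. Then $A$ is bounded below on $e^{K_2}e^{K_1}M$. Take $g_t:=e^{tK_2}e^{tK_1}$.
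\end{proof}

\subsection{From isotropic to Lagrangian families}
In this subsection $X$ is two-sided.

\begin{definition}
A family $S$ in $\Ii(X)$ is \emph{flexible} if there are families $S^0\subset S\subset S^1$ in $\Ii(X)$ such that $S^0$ and $S^1\ominus S$ are infinite-dimensional and $J|_{S^0}$ is compact.
\end{definition}

If $S$ is flexible, so is $gS$ for every family $g$ in $\Sp(X)$.

\begin{lemma}\label{l:isovector}
For every family $b$ of vectors and every continuous $\eta>0$ there is a family $y$ with $\w(y,y)=0$ and $\|Jy-b\|<\eta$.
\end{lemma}

\begin{proof}
Choose $y_0$ with $\|Jy_0-b\|<\eta/2$. In the real case we are done. In the complex case take mutually orthogonal eigenvectors $u_k^\pm$ of $iJ$ with eigenvalues tending to $0$, scaled so that $i\w(u_k^\pm,u_k^\pm)=\pm1$. Then $\|Ju_k^\pm\|^2$ is the modulus of the eigenvalue, so $Ju_k^\pm\to0$. Interpolate by rotations to get $u_\tau^\pm$ for real $\tau\ge1$.

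Subtract from $y_0$ multiples of $u_\tau^\pm$ so that the result $y_1$ is $\w$-orthogonal to both. The coefficients have modulus at most $\|y_0\|\|Ju_\tau^\pm\|$. Write the real number $i\w(y_1,y_1)$ as the difference $\kappa_+-\kappa_-$ of its positive and negative parts. Then
\[
y:=y_1+\sqrt{\kappa_-}\,u_\tau^++\sqrt{\kappa_+}\,u_\tau^-
\]
is isotropic. As $\tau\to\infty$, the $\kappa_\pm$ stay bounded and $J(y-y_0)\to0$, locally uniformly in $p$. Now use (F3).
\end{proof}

\begin{lemma}\label{l:step}
Let $S$ be flexible, $b\in X$ a unit vector, $\e\in(0,1)$, and $\eta>0$ continuous. Then there is an isotopy $g$ such that
\[
\|(g_t-I)|_S\|\le\eta\quad\text{for all }t,\qquad\dist(b,\,g_1S+Jg_1S)<6\e .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le\min\{\e,1/2\}$. All choices below are continuous in $p$.

\emph{Step 1.} Using a frame of $S^1\ominus S$ and (F3), choose a unit vector $z_0\in S^1\ominus S$ with $|\ip{z_0}{b}|<\e/2$. The vector $b':=(I-P_S)b+\e z_0$ is orthogonal to $S$, and $|\ip{z_0}{b'}|>\e/2$. By Lemma \ref{l:isovector} choose an isotropic $y$ with $\|Jy-b'\|<\e\eta/16$. Then $|\w(z_0,y)|>\e/4$, and $|\w(v,y)|\le\e\eta\|v\|/16$ for $v\in S$. Set
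\[
z:=z_0/\w(z_0,y),\qquad v':=v-\w(v,y)z\quad\text{for }v\in S.
\]
We have $\w(z,y)=1$, $v'\in S^1$, $\w(v',y)=\w(v',z)=0$, and $\|v'-v\|\le\eta\|v\|/4$. For $r\in(0,1]$ let $h_r\in\Sp(X)$ send $z$ to $rz$ and $y$ to $y/r$, and fix the annihilator of these two vectors. Then
\[
h_rv=v'+r\,\w(v,y)z\qquad\text{for }v\in S .
\]

\emph{Step 2.} Set $s:=\eta/(8\|y\|)$. Since $J|_{S^0}$ is compact, we can choose a unit vector $x\in S^0$ with $\|Jx\|(1+\|y\|\|Jz\|)<\e s$. Then $\|Jx'\|<\e s$. Choose $u$ with $\|Ju+x\|<1/4$. From $\|x'-x\|\le1/8$ we get $|\w(x',u)|>1/2$. Define
\[
w:=s\bigl(u-\w(u,y)z\bigr),\qquad K:=\w(\cdot,w)y+\w(\cdot,y)w .
\]
By \eqref{e:rankone}, $K$ is Hamiltonian. As $\w(w,y)=0$, we have $Ky=0$. For $v\in S$ we have $Kv'=s\,\w(v',u)y$, and this vector has norm at most $\eta\|v\|/4$. Consequently, for $0\le t\le1$,
\begin{equation}\label{e:step}
e^{tK}h_rv=v'+ts\,\w(v',u)y+r\,\w(v,y)e^{tK}z .
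\end{equation}

\emph{Step 3.} Choose $r(p)$ so small that, for unit vectors $v\in S$ and all $t\in[0,1]$, the last term of \eqref{e:step} has norm less than $\eta/2$ and its image under $J$ has norm less than $\e s/2$. Let $g$ first run through $h_r$ from $r=1$ to $r=r(p)$, and then through $e^{tK}h_{r(p)}$. The first assertion follows.

By \eqref{e:step}, $Jg_1x$ differs from $s\,\w(x',u)Jy$ by less than $3\e s/2$. So $\dist(Jy,Jg_1S)<3\e$. We also have $\|(I-P_S)b-Jy\|<2\e$ and $\dist(P_Sb,g_1S)\le\e$. These three estimates give the second assertion.
\end{proof}

\begin{proposition}\label{p:complete}
Let $\Oo\subset\Ii(X)$ be open. Every flexible family $S$ in $\Oo$ degenerates in $\Oo$ to a family of Lagrangian subspaces.
\end{proposition}

\begin{proof}
Let $(b_m)$ be a dense sequence in the unit sphere in which every term occurs infinitely often. The sets
\[
\Oo_m:=\{\la\in\Ii(X)\mid\dist(b_m,\la+J\la)<1/m\},\qquad m\ge1,
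\]
are open. By \eqref{e:lag}, their intersection is $\Ll(X)$. Put $\Oo_0:=\Oo$ and $S_0:=S$. Lemma \ref{l:step} gives, inductively, an isotopy taking $S_{m-1}$ to a flexible family $S_m$ in $\Oo_m$, along which the gap from $S_{m-1}$ stays below
\[
2^{-m-1}\min\bigl\{1,\ \dist(S_k,\Ii(X)\setminus\Oo_k)\ \big|\ 0\le k<m\bigr\}.
\]
Perform the $m$-th isotopy during $[m-1,m]$. The resulting path stays in $\Oo$ and converges uniformly in $p$. For every $k$, the limit differs from $S_k$ by at most half the distance from $S_k$ to the complement of $\Oo_k$. So it lies in all $\Oo_k$.
\end{proof}

\section{Lagrangian graphs over a weak space}\label{s:graphs}

Let $X$ be two-sided or definite. Denote by $\wh X$ the same Hilbert space with the strong form $\wh\w$ given by $\wh J:=-J|J|^{-1}$. The subspaces $\wh H_n,\wh X_n$ are defined accordingly. We set
\begin{align*}
\Aa(X)&:=\{U\colon X\to\wh X\mid U^*\wh JU=-J\},\\
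\Ee(X)&:=\{U\in\Aa(X)\mid\im U\text{ is dense}\},\\
\Ee'(X)&:=\{U\in\Ee(X)\mid\nu(U)>0\}.
\end{align*}
Note that $U^0:=|J|^{1/2}\in\Ee(X)$. We identify $U$ with its graph $\GGG(U)$. Then $\Aa(X)$, with the norm topology, is an open subset of $\Ii(X\oplus\wh X)$. Since $\GGG(U)^\w=\GGG(U)+\bigl(\{0\}\oplus(\im U)^{\wh\w}\bigr)$, its Lagrangian elements are exactly those of $\Ee(X)$. For $h\in\Sp(X)$ and $g\in\Sp(\wh X)$, the symplectic operator $h\oplus g$ acts by $U\mapsto gUh^{-1}$.

\subsection{Reducing the norm by a symplectic operator}
The next lemma is a continuous version of the computation behind J. Williamson's normal form \cite{Wi36}.

\begin{lemma}\label{l:shrink}
Let $G$ be strong with $J^2=-I$, let $H$ be a Hilbert space, and $c>0$. For operators $U\colon H\to G$ with $\|U^*JU\|\le c^2$ there is a positive $\gamma(U)\in\Sp(G)$, continuous in $U$, such that
\[
\|\gamma(U)^tU\|\le\|U\|^{1-t}(2c)^t\qquad\text{for }0\le t\le1 .
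\]
\end{lemma}

\begin{proof}
Set $\theta:=c^2/(c+\|U\|)$ and $C:=(U,\theta I)\colon H\oplus G\to G$. The operator $D:=CC^*$ is invertible, and $Q:=D^{1/2}JD^{1/2}$ is invertible and skew-adjoint. As $D^{-1/2}C$ is a co-isometry,
\[
\|Q\|=\|C^*JC\|\le c^2+2\theta\|U\|+\theta^2\le4c^2 .
\]
Let $\Gamma:=D^{-1/2}|Q|D^{-1/2}$. Using $J=-J^{-1}=-D^{1/2}Q^{-1}D^{1/2}$ and $|Q|^2=-Q^2$, we find $\Gamma J\Gamma=D^{-1/2}QD^{-1/2}=J$. So $\gamma:=\Gamma^{1/2}$ is symplectic, and
\[
\|\gamma U\|^2\le\|\gamma D\gamma\|=\|D^{1/2}\Gamma D^{1/2}\|=\|Q\|\le4c^2 .
\]
Finally, $\|\gamma^tx\|\le\|x\|^{1-t}\|\gamma x\|^t$ by the spectral theorem and H\"older's inequality.
\end{proof}

\subsection{Two contractible spaces of graphs}

\begin{proposition}\label{p:E}
If $X$ is two-sided or definite, then $\Ee(X)$ is contractible.
\end{proposition}

\begin{proof}
We degenerate the tautological family over $\Ee(X)$ to the constant $U^0$ by the action of $\Sp(\wh X)$. Say that a family $U$ has property $(*_n)$ if
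\[
U=U^0\text{ on }H_1\oplus\dots\oplus H_{n-1}\qquad\text{and}\qquad\|U|_{X_n}\|\le2c_n .
\]
The first condition forces $UX_n\subset\wh X_n$. The isotopy $\gamma(U)^t$ of Lemma \ref{l:shrink}, with $c=c_1$, yields $(*_1)$.

Assume $(*_n)$, and regard $U$ as an operator $X_n\to\wh X_n$. The annihilator of $UH_n$ in $\wh X_n$ contains $UX_{n+1}$. So it has the type of $\wh X_{n+1}$, in the two-sided as well as in the definite case. By Lemma \ref{l:transport}, an isotopy of $\wh X_n$ achieves $U=U^0$ on $H_n$. We follow it by the isotopy of $\wh X_{n+1}$ that Lemma \ref{l:shrink} gives for the restriction to $X_{n+1}$ and $c=c_{n+1}$. This produces an isotopy $g$ of $\wh X_n$ which leads to $(*_{n+1})$. In particular $\|g_tU\|\le2c_n$ for $t=0$ and $t=1$.

To control the intermediate times, let $\chi\colon[0,\infty)\to[0,1]$ be continuous, $0$ on $[0,2c_n]$ and $1$ on $[3c_n,\infty)$. Replace $g_t$ by
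\[
\wt g_t:=\gamma(g_tU)^{\chi(\|g_tU\|)}\,g_t,
\]
where $\gamma$ is formed with $c=c_n$. The ends are unchanged, and $\|\wt g_tU\|\le3c_n$ for all $t$ by Lemma \ref{l:shrink}. Thus we pass from $(*_n)$ to $(*_{n+1})$ within distance $4c_n$ of $U^0$. Performing these isotopies in succession, we converge uniformly to $U^0$.
\end{proof}

\begin{proposition}\label{p:Eprime}
If $X$ is two-sided, then $\Ee'(X)$ is non-empty and contractible.
\end{proposition}

\begin{proof}
All degenerations in this proof take place in the open set $\Oo:=\{U\in\Aa(X)\mid\nu(U)>0\}$. It is invariant under $\Sp(X)\times\Sp(\wh X)$, and its Lagrangian part is $\Ee'(X)$. Set $z_j:=U^0e_j/\|U^0e_j\|$ and $z_j':=\wh Jz_j$. These $\wh\w$-isotropic vectors form an orthonormal basis of $Y_j$. Let $W,W_1,W_2\subset\wh X$ be the closed sums of the $Y_j$ with $j$ odd, $j\equiv1$ and $j\equiv5\pmod 8$, respectively. Split $E=E^{\rm ev}\oplus E^{\rm odd}$ by the parity of $j$, and put
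\[
\Cc:=\{U\in\Aa(X)\mid\im U\perp W_2,\ \ U|_{E^{\rm ev}}\text{ bounded below},\ \ U|_{E^{\rm odd}}\text{ compact}\}\subset\Oo .
\]

The tautological family over $\Cc$ is flexible in the two-sided space $X\oplus\wh X$. Indeed, take $S^0:=\GGG(U|_{E^{\rm odd}})$, and let $S^1$ be the sum of $\GGG(U)$ and the closed span of the $z_j\in W_2$. By Proposition \ref{p:complete}, this family degenerates to a continuous map $\mu\colon\Cc\to\Ee'(X)$.

Being full, $W_1$ is isomorphic to the sum of $\wh X$ and the standard space. Through such an isomorphism,
\[
U_*x:=\bigl(U^0x,\ (\ip{x}{e_{2j}})_{j\ge1},\ 0\bigr)
\]
defines an element of $\Cc$ with range in $W_1$. In particular $\Ee'(X)$ is non-empty.

We claim that the tautological family over $\Ee'(X)$ degenerates to a family $U''$ in $\Cc$ with $\im U''\perp W_1$. Granting this, Lemma \ref{l:trans} shows that the identity of $\Ee'(X)$ is homotopic to $\mu\circ U''$. The path $\cos t\,U''+\sin t\,U_*$, $0\le t\le\pi/2$, lies in $\Cc$, so $\mu\circ U''$ is homotopic to a constant. We prove the claim in three steps.

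\emph{Step 1.} We have $\alpha(E)=1$, since $a_j\perp E$. By Proposition \ref{p:position}, after an isotopy of $X$ we may assume that $U|_E$ is bounded below. Define $T\delta_j:=Ue_j$ and $T_0\delta_j:=z_j$, and let $Z:=\im T$. The annihilator of the range of $V_T$, see \eqref{e:VT}, is isomorphic to $Z^{\wh\w}/Z$. It is full, because $U$ maps the two-sided space $X'$ into $Z^{\wh\w}$. The same is true for $V_{T_0}$. By Lemma \ref{l:transport}, after an isotopy of $\wh X$ we have $Ue_j=z_j$ for all $j$. Then \eqref{e:ej} gives
\begin{equation}\label{e:rows}
\ip{Ux}{z_j'}=-\wh\w(Ux,Ue_j)=-\e_j\ip{x}{a_j}.
\end{equation}

\emph{Step 2.} For $t\ge0$ put $t_j:=\min\{1+t,\e_j^{-1/2}\}$. Let $g_t\in\Sp(\wh X)$ be the identity on $W^\perp$, and send $z_j$ to $z_j/t_j$ and $z_j'$ to $t_jz_j'$ for odd $j$. Define
\[
U'x:=(I-P_W)Ux+\sum_{j\text{ odd}}\sqrt{\e_j}\,\bigl(\ip{Ux}{z_j}z_j-\ip{x}{a_j}z_j'\bigr).
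\]
By \eqref{e:rows}, $\|g_tU-U'\|\le(1+\|U\|)/(1+t)$. We have $U'e_j=z_j$ for even $j$, so $U\dg U'$ in $\Oo$. Both $P_WU'$ and $U'|_{E^{\rm odd}}$ are compact.

\emph{Step 3.} As in \cite{DiDo63}, we reach a proper isometry as a strong limit of unitary operators. In real $\ell^2$, for $k=1,2,\dots$ in turn, rotate the current image of $\delta_k$ to $\delta_{2k}$ in a plane orthogonal to $\delta_2,\dots,\delta_{2k-2}$. This gives a norm-continuous path of orthogonal operators on $[0,\infty)$, which starts at $I$ and converges strongly to $\delta_k\mapsto\delta_{2k}$. Let it act simultaneously on the sequences $(z_{2k-1})_k$ and $(z'_{2k-1})_k$, and trivially on $W^\perp$. We obtain a path $u_t$ in $\Sp(\wh X)$. Since $P_WU'$ is a family of compact operators, $u_tU'$ extends continuously to $t=\infty$. Its limit $U''$ has range orthogonal to $W_1\oplus W_2$, agrees with $U'$ on $E^{\rm ev}$, and is compact on $E^{\rm odd}$. With Lemma \ref{l:trans}, the claim follows.
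\end{proof}

\section{The homotopy type of the Lagrangian Grassmannian}\label{s:proof}

\subsection{An open cover in the two-sided case}
Let $X$ be two-sided. We consider the open sets
\[
\Omega:=\{\la\in\Ll(X)\mid\alpha(\la)>0\},\qquad\Uu_n:=\{\la\in\Ll(X)\mid\Pi_n\la=X_n\}.
\]
The $\Uu_n$ increase with $n$. If $\alpha(\la)=0$, then $\Pi_nP_\la\Pi_n$ is invertible on $X_n$ for large $n$. So these sets cover $\Ll(X)$.

\begin{proposition}\label{p:Omega}
$\Ll(X)$ is non-empty, and the inclusion $\Omega\hookrightarrow\Ll(X)$ is homotopic to a constant.
\end{proposition}

\begin{proof}
The tautological family $S$ over $\Gr_\infty(E)$ is flexible, with $S^0=S$ and $S^1=E$. By Proposition \ref{p:complete}, it degenerates to a continuous map $\mu\colon\Gr_\infty(E)\to\Ll(X)$.

Define $\Theta x:=\sum_j\ip{x}{a_{2j}}e_{2j}$. By \eqref{e:rankone} and \eqref{e:ej}, $\Theta$ is Hamiltonian. Moreover $\Theta^2=0$ and $\nu(\Theta)=1$. By Proposition \ref{p:position}, an isotopy takes the tautological family $\la$ over $\Omega$ to a family $\la'$ on which $\Theta$ is bounded below. For $t>0$ we have $e^{t\Theta}\la'=(t^{-1}I+\Theta)\la'$. So (F2) gives $\la'\dg\Theta\la'$, and $\Theta\la'$ takes values in $\Gr_\infty(E)$. Altogether,
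\[
\la\ \dg\ \la'\ \dg\ \Theta\la'\ \dg\ \mu(\Theta\la').
\]
By Lemma \ref{l:trans}, the inclusion is homotopic in $\Ll(X)$ to a map that factors through the contractible space $\Gr_\infty(E)$.
\end{proof}

\begin{remark}
If $J$ is compact, each $X_n$ has finite codimension and so meets $\la^\perp$ non-trivially for every Lagrangian $\la$. Then $\Omega=\Ll(X)$, and Theorem \ref{t:main} is already proved in this case.
\end{remark}

\begin{proposition}\label{p:charts}
For each $n$, the inclusion $\Uu_n\cap\Omega\hookrightarrow\Uu_n$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Write $X=G\oplus X_n$ with the strong space $G:=X_n^\perp$. Change the inner product on $G$ so that $J^2=-I$ there. For $L\in\Ii(G)$ we have an orthogonal sum $G=L\oplus JL\oplus G_L$ with $J$-invariant $G_L$, and $L^\w\cap G=L\oplus G_L$. Let $\Bb$ be the space of those $L$ for which $G_L$ is full. By (F1) we can identify $G_L$ with $\wh X_n$, unitarily, symplectically and continuously in $L\in\Bb$. In the complex case use frames of $G_L\cap\ker(J\mp iI)$. In the real case use a frame that is complex linear for $J$.

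Let $\la\in\Uu_n$. By (F2), $L:=\la\cap G$ depends continuously on $\la$. For $y\in X_n$ there is an $x\in G$ with $x+y\in\la$. It lies in $L^\w$ and is unique modulo $L$. Hence
\[
\la=L\oplus\GGG(U)\qquad\text{with a unique }U\colon X_n\to G_L .
\]
Here $-U$ is the restriction to $X_n$ of the projection onto $JL\oplus G_L$ along $\la$. So $U$ is bounded and continuous in $\la$, and $\dist(y,\la)$ is comparable with $\|Uy\|$ for $y\in X_n$. In particular, $\alpha(\la)>0$ if and only if $\nu(U)>0$.

A subspace $L\oplus\GGG(U)$ of this form is isotropic exactly when $U$ reverses the form. Then $G_L$ is full, and the annihilator of the subspace is $L\oplus\GGG(U)\oplus(G_L\cap(\im U)^\w)$. So it is Lagrangian exactly when $U$ also has dense range in $G_L$. Thus $\la\mapsto(L,U)$ is a homeomorphism of pairs
\[
(\Uu_n,\ \Uu_n\cap\Omega)\ \cong\ \bigl(\Bb\times\Ee(X_n),\ \Bb\times\Ee'(X_n)\bigr).
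\]
Now apply Propositions \ref{p:E} and \ref{p:Eprime}.
\end{proof}

\subsection{Proof of the main theorem}
We use the following theorem of T. tom Dieck \cite[Theorem 1]{tD71}. Let $f\colon Y\to Z$ be continuous, and let $\{Y_a\}$, $\{Z_a\}$ be numerable covers with $f(Y_a)\subset Z_a$. If $f$ restricts to a homotopy equivalence $\bigcap_{a\in\sigma}Y_a\to\bigcap_{a\in\sigma}Z_a$ for each finite non-empty index set $\sigma$, then $f$ is a homotopy equivalence. Open covers of metrizable spaces are numerable.

\begin{proof}[Proof of Theorem \ref{t:main}]
There are three cases.

\emph{$X$ is two-sided.} Cover $\Ll(X)$ by $\Omega$ and the $\Uu_n$, and cover $\Omega$ by its intersections with these sets. A finite intersection of members of the first cover either lies in $\Omega$ or equals some $\Uu_n$. By Proposition \ref{p:charts} and tom Dieck's theorem, $\Omega\hookrightarrow\Ll(X)$ is a homotopy equivalence. By Proposition \ref{p:Omega}, it is homotopic to a constant and $\Ll(X)\ne\emptyset$. Hence $\Ll(X)$ is contractible.

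\emph{$X$ is properly weak but not two-sided.} Then $X$ is complex. One of the spaces $X^\pm$, call it $G$, is strong, and the other, $N$, is properly weak and definite. As $\dim G=\infty$, we have $G\cong\wh N$. Let $\la$ be Lagrangian. For $x+y\in\la$ with $x\in G$ and $y\in N$ we have $|\w(x,x)|=|\w(y,y)|$, so $\|x\|\le C\|y\|$. Given $y_0\in N$, the Cauchy--Schwarz inequality yields
\[
|\w(y,y_0)|^2\le|\w(x,x)|\,|\w(y_0,y_0)| .
\]
Hence $x\mapsto-\w(y,y_0)$ is a well-defined bounded functional on the projection of $\la$ to $G$. It equals $\w(\cdot,x_0)$ for some $x_0\in G$, and then $x_0+y_0\in\la^\w=\la$. So $\la$ is the graph of a bounded operator defined on all of $N$. Thus $\Ll(X)\cong\Ee(N)$, and Proposition \ref{p:E} applies.

\emph{$X$ is strong.} This is the known case. The space $X$ is isomorphic to the standard space, so $\Ll(X)\ne\emptyset$. For a frame $T$ of the tautological family, each $V_T$ is onto $X$, and Lemma \ref{l:transport} provides a contraction.
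\end{proof}

\subsection{Varying forms and elliptic boundary values}\label{ss:appl}

\begin{corollary}\label{c:vary}
Let $(X,\w)$ be as in Theorem \ref{t:main}. Let $\w_p(x,y)=\w(T_px,y)$, $p\in\Xi$, be symplectic forms given by a family $T$ of invertible operators. Then there is a family $\la$ with $\la_p\in\Ll(X,\w_p)$ for all $p$. Any two such families are homotopic through such families.
\end{corollary}

\begin{proof}
For $p$ near $q$, the operator $R:=T_q^{-1}T_p$ is near $I$. It satisfies $\w_p(x,y)=\w_q(Rx,y)$, and so it is its own $\w_q$-adjoint. Hence $R^{1/2}$, defined by the binomial series, is an isomorphism from $(X,\w_p)$ to $(X,\w_q)$. Thus the spaces $\Ll(X,\w_p)$ form a locally trivial bundle. In the complex case, $T_p$ may change the spectral subspaces, so the assumption of Theorem \ref{t:main} is understood to hold for each $\w_p$. The fibres are then non-empty and contractible, and (F1) applies.
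\end{proof}

We stress the hypothesis just used: over $\CC$, Corollary \ref{c:vary} concerns families in which \emph{every} $\w_p$ has infinite-dimensional positive and negative subspaces. For Green's forms this is automatic.

Let $A$ be a formally self-adjoint elliptic operator of first order on a Hermitian bundle over a compact Riemannian manifold of dimension at least $2$ with non-empty boundary $\Sigma$. Green's form is $\w(x,y)=-\ip{\sigma x}{y}_{L^2(\Sigma)}$, where the skew-adjoint bundle automorphism $\sigma$ is the symbol of $A$ in the inner conormal direction.

\begin{corollary}
Let $s\ge0$.

\noindent(a) The Lagrangian Grassmannian of $H^s(\Sigma)$ with Green's form is non-empty and contractible.

\noindent(b) Let $\{A_p\}_{p\in\Xi}$ be such operators on a fixed bundle, with $\sigma_p$ continuous in the $C^k$ topology for an integer $k\ge s$. Then there is a family of subspaces of $H^s(\Sigma)$ that are Lagrangian for the respective Green's forms, and it is unique up to homotopy.
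\end{corollary}

\begin{proof}
\emph{a}. The conormal can be joined to its negative through non-zero covectors. By ellipticity, $i\sigma$ has as many positive as negative eigenvalues. The sections of the two corresponding subbundles form infinite-dimensional definite subspaces of opposite signs. So Theorem \ref{t:main} applies.

\emph{b}. By the proof of (a), each $\w_p$ satisfies the assumption of Theorem \ref{t:main}. Fix $q\in\Xi$ and apply Corollary \ref{c:vary} with $T_p=\sigma_q^{-1}\sigma_p$.
\end{proof}

\appendix
\section{Continuous selection of subspaces in the tail}

\begin{lemma}\label{l:select}
Let $X$ be properly weak, and let $A_1,A_2$ be families of operators on $X$ with $\nu(A_i)>0$. Then there are separated families $N_1,N_2$ of infinite-dimensional closed subspaces such that $J|_{N_i}$ is compact and $A_i|_{N_i}$ is bounded below.
\end{lemma}

\begin{proof}
\emph{Step 1: passage to a nerve.} Dividing by $\nu(A_i)$, we may assume $\nu(A_i)=1$. Choose a locally finite open cover $\{W_v\}$ of $\Xi$ and points $p_v$ with $\|A_i(p)-A_i(p_v)\|<1/8$ on $W_v$. Let $\mathcal N$ be its nerve, with the weak topology. A subordinate partition of unity defines a continuous map $\psi\colon\Xi\to\mathcal N$. For $x\in\mathcal N$ with barycentric coordinates $x_v$ set $\wt A_i(x):=\sum x_vA_i(p_v)$. Then $\|\wt A_i(\psi(p))-A_i(p)\|<1/8$. Moreover $\|\wt A_i(x)-A_i(p_v)\|<1/4$ if $x$ lies in a simplex with vertex $v$.

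On $X\oplus X$ consider the self-adjoint operators
\[
B_x^0:=\begin{pmatrix}I&I\\I&I\end{pmatrix},\qquad
B_x^1:=\begin{pmatrix}\wt A_1(x)^*\wt A_1(x)-\frac14I&0\\0&\wt A_2(x)^*\wt A_2(x)-\frac14I\end{pmatrix}.
\]
Let $\Lambda\subset\N$ be infinite. A \emph{pair over $\Lambda$} is an operator $R=F_1\oplus F_2$ with $F_i\colon\ell^2(\Lambda)\to X$ and $JF_i$ compact. Call it \emph{good at $x$} if $R^*B_x^mR$ is positive and invertible for $m=0,1$. This condition is open in $(x,R)$.

It suffices to find a continuous map $x\mapsto R_x$ on $\mathcal N$ with $R_x$ good at $x$. Indeed, set $N_i:=\im F_i$ at $x=\psi(p)$. The condition for $m=0$ says that $(\xi,\zeta)\mapsto F_1\xi+F_2\zeta$ is bounded below, so the $N_i$ are separated families. The condition for $m=1$ gives $\|A_i(p)f\|\ge\frac38\|f\|$ on $N_i$.

\emph{Step 2: one simplex.} Let $\sigma$ be a simplex with vertex $v$. Take null sequences $(f_k^i)_k$ with $\|A_i(p_v)f_k^i\|\to1$. For large $k$, the vectors $f=(f_k^1,0)$ and $f=(0,f_k^2)$ satisfy $\ip{B_x^mf}{f}\ge1/4$ for all $x\in\sigma$ and $m=0,1$. They tend weakly to $0$, hence uniformly against compact sets of vectors. We choose the columns of a pair $R^\sigma$ from these two sequences, one at a time and each sufficiently far out. In this way the norms $\|Jf_k^i\|$ of the chosen terms have a finite sum, and the moduli of the off-diagonal entries of $(R^\sigma)^*B_x^mR^\sigma$ have sum less than $1/8$. Then $R^\sigma$ is bounded, and $(R^\sigma)^*B_x^mR^\sigma\ge1/8$ on all of $\sigma$.

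\emph{Step 3: induction over skeleta.} Fix sets $\Lambda_0\supset\Lambda_1\supset\cdots$ with infinite differences $\Lambda_n\setminus\Lambda_{n+1}$ and infinite intersection. On the $n$-skeleton we construct a continuous good pair over $\Lambda_n$, which on the $(n-1)$-skeleton is the restriction of the preceding one. Restricting to $\bigcap\Lambda_n$ then finishes the proof. For $n=0$ use Step 2.

Let $\sigma$ be an $(n+1)$-simplex, and let $R_x$ be given over $\Lambda_n$ on $\partial\sigma$. By compactness there is a $c\in(0,1/8]$ with $R_x^*B_x^mR_x\ge c$ on $\partial\sigma$. For $j\in\Lambda_{n+1}$ we choose, alternately, distinct indices $k(j)\in\Lambda_n\setminus\Lambda_{n+1}$ and the columns of a pair $R^\sigma$ over $\Lambda_{n+1}$ as in Step 2. Let $R_x'$ be the pair over $\Lambda_{n+1}$ whose $j$-th columns are the $k(j)$-th columns of $R_x$. A fixed column of $R_x$ ranges in a compact set as $x$ varies. The $k$-th columns tend weakly to $0$ as $k\to\infty$, uniformly in $x\in\partial\sigma$. So, making each choice far enough out, we can keep the sum of the moduli of all entries of $(R_x')^*B_x^mR^\sigma$ below $c/2$ on $\partial\sigma$.

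Now compose both components of $R_x$ with the isometries
\[
\ell^2(\Lambda_{n+1})\to\ell^2(\Lambda_n),\qquad\delta_j\mapsto\cos t\,\delta_j+\sin t\,\delta_{k(j)},\qquad0\le t\le\pi/2 .
\]
This joins the restriction of $R_x$ to $R_x'$ through pairs that are good at $x$. Continue by $\cos t\,R_x'+\sin t\,R^\sigma$, which is good at $x$ with lower bound $c/2$. We have obtained a homotopy over $\partial\sigma$ that ends at the constant $R^\sigma$. By compactness and openness, its values over $x$ remain good at all points of $\sigma$ within some fixed distance of $x$. Place the homotopy on a sufficiently thin collar of $\partial\sigma$ in $\sigma$, and use $R^\sigma$ on the rest of $\sigma$.
\end{proof}

\end{document}
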